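\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sse}{\subseteq}
\newcommand{\Wm}{W^{-}}
\newcommand{\Wp}{W^{+}}
\newcommand{\Wb}{W^{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title{On the Equivalence of DOS Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{DOS system} generates a language by applying a morphism to one letter at a time, starting from a single word. Ehrenfeucht and Rozenberg introduced these systems in 1980 as the sequential counterpart of D0L systems. This paper settles their language equivalence problem.

In contrast to the D0L case, the problem is undecidable. There is a fixed non-erasing DOS system over at most $13$ letters for which one cannot decide whether a given change to the image of one letter changes the language. We derive this from a result on iterated insertion: there is a fixed finite set of binary words such that one cannot decide whether a given additional word enlarges the language obtained from the letter $0$ by repeatedly inserting words of the set.

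In the last part we show that exponential growth is essential. Equivalence is decidable for polynomially bounded DOS systems.
\end{abstract}

\section{Introduction}

There are two basic ways of generating a language from a morphism $h$ and a word $w$. In \emph{parallel} rewriting every letter $a$ of the current word is replaced by $h(a)$ in each step. This gives the D0L language $\{w,h(w),h^2(w),\ldots\}$, which models a filament whose cells develop synchronously. In \emph{sequential} rewriting a step replaces one occurrence of one letter, and the result is a \emph{DOS language}. For $h(a)=ab$, $h(b)=a$, and $w=a$, the only parallel derivation and one of the sequential derivations begin with
\[
 a\Rightarrow ab\Rightarrow aba\Rightarrow abaab
 \qquad\text{and}\qquad
 a\Rightarrow ab\Rightarrow abb\Rightarrow aab,
\]
respectively. Thus a DOS language is the set of sentential forms of a context-free grammar which has exactly one production for each symbol.

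The \emph{equivalence problem} asks whether two given systems generate the same language. If a letter may have several productions, the problem is undecidable in both modes of rewriting, by the results of Blattner \cite{Blattner} and Salomaa \cite{Salomaa} on sentential forms. For D0L systems it is decidable, by the theorem of Culik and Fri\v{s} \cite{CF} and a reduction due to Nielsen \cite{Nielsen}. We are concerned with the remaining case, in which rewriting is sequential and every letter has one production.

DOS systems were introduced by Ehrenfeucht and Rozenberg \cite{ER-icalp,ER-basic}, who proved that one cannot decide whether two DOS languages are disjoint \cite{ER-intersection}. Ambiguity was studied in \cite{EHR-ambiguity}, and the mappings induced by DOS systems in \cite{EHRZ}. To the best of our knowledge, the decidability of language equivalence has been open since then. The obstacle to a reduction is that every intermediate word belongs to the language. A choice between two productions has to be simulated by two letters, and the letter which was not chosen stays in the word, where it may be rewritten later. The two systems must agree on all words that arise in this unintended way.

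In Section~\ref{sec:dos} we prove that the equivalence problem for DOS systems is undecidable (Theorem~\ref{thm:dos}). This holds for non-erasing systems over at most $13$ letters, even if one system is fixed and the other differs from it in the image of a single letter.

\bigskip

Most of the work concerns a simpler operation. A \emph{unitary language} is obtained from one word, the axiom, by repeatedly inserting words of a finite set at arbitrary places, see \cite{EHR-regularity}. Haussler \cite{Haussler} showed that for the empty axiom equivalence is decidable, while disjointness is not. Equivalence is known to be undecidable for several stronger mechanisms: regular expressions extended by insertion \cite{Haussler}, insertion under the control of a finite automaton (Vorel \cite{Vorel}), and insertion depending on contexts (Malcher \cite{Malcher}). In Section~\ref{sec:unitary} we show that none of these extensions is needed. Equivalence of unitary languages is undecidable over a binary alphabet and with an axiom of length one. Both bounds are optimal.

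Our undecidable instances grow exponentially. In Section~\ref{sec:poly} we complement them by deciding equivalence for systems in which $\abs{h^n(w)}$ is bounded by a polynomial.

Three ingredients of the reduction have earlier sources. The first step is a variant of Claus's translation of semi-Thue systems into the Post correspondence problem \cite{Claus}, see also Nicolas \cite{Nicolas}. Recognizing the non-solutions of that problem by guessing a difference goes back to Griffiths \cite{Griffiths}. Storing a state as an offset in a periodic word is familiar from work on finite substitutions \cite{KL,Kunc}. The main new step is the treatment of unintended derivations in Section~\ref{sec:mainproof}.

\section{Definitions and Notation}

For background on formal languages and computability we refer to \cite{HU}. The empty word is $\eps$, and $\abs z$ is the length of the word $z$. A \emph{cut} of $z$ is a factorization $z=xy$, which we regard as the place between $x$ and $y$. Pairs of words are multiplied componentwise. For a set $A$ of pairs, $A^*$ is the set of all products of its elements and $A^+=AA^*$. A pair is \emph{proper} if neither of its components is empty.

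A \emph{semi-Thue system} $S$ is a finite set of pairs of words, called rules. We write $x\ell y\to xry$ if $(\ell,r)\in S$, and $\to^*$ is the reflexive and transitive closure of $\to$. We use two facts about the sets $D(S,w_0)=\{w\mid w_0\to^*w\}$.
\begin{enumerate}
\item[(F1)] There are a system $S$ with three rules and a word $w_0$ such that $D(S,w_0)$ is undecidable. Up to reversing the rules, this is the theorem of Matiyasevich and S\'enizergues on the individual accessibility problem \cite[Theorem~4.1]{MS}.
\item[(F2)] There are a system $S$ and a word $w_0$ such that $D(S,w_0)$ is $\Sigma^0_1$-complete. It suffices to take the rules and the start symbol of a type-0 grammar for a $\Sigma^0_1$-complete language.
\end{enumerate}

\subsection{DOS Systems and Unitary Languages}

A \emph{DOS system} is a triple $G=(\Sigma,h,w)$ consisting of a finite alphabet $\Sigma$, a morphism $h:\Sigma^*\to\Sigma^*$, and an \emph{axiom} $w\in\Sigma^*$. Its derivation steps are
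\[
 xay\Rightarrow x\,h(a)\,y\qquad (x,y\in\Sigma^*,\ a\in\Sigma),
\]
and its language is $L(G)=\{z\mid w\Rightarrow^*z\}$. The system is \emph{non-erasing} if $h(a)\ne\eps$ for all letters $a$. It is \emph{polynomially bounded} if $\abs{h^n(w)}$ is bounded by a polynomial in $n$.

To \emph{insert} a word $v$ at the cut $z=xy$ means to form $xvy$. For a word $w$ and a finite set of words $I$, the \emph{unitary language} $U(w,I)$ is the least language which contains $w$ and is closed under inserting words of $I$.

DOS languages and unitary languages are effectively context-free. In particular, membership is decidable, and so their equivalence and inclusion problems belong to $\Pi^0_1$.

\begin{example}
Let $I=\{1,0010,1000\}$ and $v=0100$. Then $v\notin U(\eps,I)$. However, the equations
\[
 0\,v=0010\cdot 0\qquad\text{and}\qquad v\,0=0\cdot 1000
\]
show that an insertion of $v$ next to a letter $0$ can be imitated by an insertion on the other side of this letter. No word of $I$ contains $11$, and the induction in Lemma~\ref{lem:complete} below yields $U(0,I\cup\{v\})=U(0,I)$. Our construction will place the factor $11$ exactly where such an imitation is to be prevented.
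\end{example}

\section{The Equivalence of Unitary Languages}\label{sec:unitary}

We reduce accessibility in a semi-Thue system to the question whether one additional insertion is redundant.

\begin{theorem}\label{thm:main}
Let $S$ be a semi-Thue system with $k$ rules and let $w_0$ be a word. One can construct a set $I\sse\{0,1\}^+$ of at most $k+9$ words and, for every word $w$ over the alphabet of $S$, a word $v_w\in\{0,1\}^+$ with the following properties.
\begin{enumerate}
\item If $w\notin D(S,w_0)$, then $U(0,I\cup\{v_w\})=U(0,I)$.
\item If $w\in D(S,w_0)$, then there are words $x,y$ with $x1y\in U(0,I)$ and $xv_w1y\notin U(0,I)$.
\end{enumerate}
\end{theorem}

The set $I$ does not depend on $w$. Hence (F1) and (F2) give the following.

\begin{corollary}\label{cor:unitary}
There is a set $I$ of at most $12$ binary words such that it is undecidable, for a given binary word $v$, whether $U(0,I\cup\{v\})=U(0,I)$. Equivalence and inclusion of unitary languages are $\Pi^0_1$-complete, even over $\{0,1\}$ and with the axiom $0$.
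\end{corollary}

Neither the alphabet nor the axiom can be made smaller. Over one letter the languages are effectively regular, and $U(\eps,I)\sse U(\eps,J)$ holds exactly when $I\sse U(\eps,J)$.

For the rest of this section we fix $S$ and $w_0$. We pass from $S$ to products of pairs of words, then to a covering problem for such products, and finally to insertions.

\subsection{Products of Pairs}

Let $\Delta=\{\alpha,\beta,\$\}$. We need Claus's construction in the following form.

\begin{lemma}\label{lem:pairs}
One can construct a set $P$ of at most $k+3$ proper pairs over $\Delta$, an integer $K\ge2$, and for every word $w$ a proper pair $f_w$ with two different components, such that:
\begin{enumerate}
\item $w\in D(S,w_0)$ if and only if some pair in $P^*f_w$ has equal components.
\item If $(x,y)\in P^*f_w$, then $\abs x\le K\abs y$ and $\abs y\le K\abs x$, and both $x$ and $y$ end with $\$^3$.
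\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the letters of $S$ are integers greater than one. Put
\[
 [j_1\cdots j_n]=\alpha\beta^{j_1}\alpha\cdots\beta^{j_n}\alpha,\qquad [\eps]=\alpha .
\]
On $\{\alpha,\beta\}^*$ we let $\to$ refer to the rules $([\ell],[r])$ with $(\ell,r)\in S$. The occurrences of $[\ell]$ in $[u]$ correspond exactly to the occurrences of $\ell$ in $u$. Therefore $[u]\to^*[u']$ is equivalent to $u\to^*u'$.

Let $P_0$ consist of these $k$ rules and the pairs $(\alpha,\alpha)$ and $(\beta,\beta)$. Note that $x\to^*y$ for all $(x,y)\in P_0^*$. We obtain $P$ by adding the \emph{start pair} $(\$,\ \$[w_0]\beta)$, and we let
\[
 f_w=([w]\beta\,\$^e,\ \$^e)\qquad\text{where } e=\abs{[w]}+2.
\]
Property~2 holds if $K\geq 2$ bounds the lengths of all components of pairs in $P$.

Suppose $w_0\to w_1\to\cdots\to w_n=w$. The pair
$([w_0]\beta\cdots[w_{n-1}]\beta,\ [w_1]\beta\cdots[w_n]\beta)$
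belongs to $P_0^*$. Placing it between the start pair and $f_w$ gives a product with equal components.

For the converse, call a maximal run of letters $\beta$ a \emph{separator} if it has length one. Both sides of every rule begin and end with $\alpha$ and contain no separator. Hence, if $x\to^*y$, then $x$ and $y$ have equally many separators, and the pieces into which the separators divide $x$ derive the corresponding pieces of $y$. An empty piece corresponds only to an empty piece.

Consider a product in $P^*f_w$ with equal components. If it avoids the start pair, then $x[w]\beta=y$ for some $(x,y)\in P_0^*$. This is impossible, because the left side has one separator more than $x$. So the start pair occurs. Comparing the factors behind the $(e+1)$-st letter $\$$ from the right, we obtain
\[
 x[w]\beta=[w_0]\beta y\qquad\text{for some }(x,y)\in P_0^*.
\]
If $x=y=\eps$, then $w=w_0$. Otherwise $x$ begins with $\alpha$, and hence so does $y$. It follows that $y$ ends with $\alpha\beta$, so both words end with a separator. Write $x=x_1\beta\cdots x_n\beta$ and $y=y_1\beta\cdots y_n\beta$ with all separators displayed. The equation gives $(x_1,\ldots,x_n,[w])=([w_0],y_1,\ldots,y_n)$. Since $x_i\to^*y_i$ for all $i$, we get $[w_0]\to^*[w]$.
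\end{proof}

\subsection{Coverings}

Let $\Gamma$ be the alphabet whose letters are the subsets of $\{1,2,3\}$. We write $\Box$ for the letter $\emptyset$. A word $X_1\cdots X_n$ over $\Gamma$ \emph{covers} the word $Y_1\cdots Y_n$ of the same length if $Y_i\sse X_i$ for all $i$. A pair covers another pair if this holds in both components.

\begin{lemma}\label{lem:cover}
One can construct a set $A$ of at most $k+3$ proper pairs over $\Gamma$, a set $B=\{b_0,b_1,b_2,b_3\}$ of proper pairs over $\Gamma$, and for every word $w$ a proper pair $t_w$, such that:
\begin{enumerate}
\item If $w\notin D(S,w_0)$, then every pair in $A^*t_w$ covers a pair in $b_0B^*$.
\item If $w\in D(S,w_0)$, then some pair in $A^+t_w$ covers no pair in $B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P$, $K$, and $f_w$ from Lemma~\ref{lem:pairs}. Let $m=60K$ and
\[
 b_0=(\Box,\Box),\quad
 b_1=(\{1\}\Box^{5m},\{1\}),\quad
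 b_2=(\{2\},\{2\}\Box^{4m}),\quad
 b_3=(\{3\},\{3\}\Box^{m}).
\]
For $d\in\Z$ and $\sigma,\sigma'\in\Delta$ we define the letter $F(d,\sigma,\sigma')\in\Gamma$ by the table
\[
\begin{array}{c|cccccc}
 d\bmod 5 & 0,\ \sigma=\sigma' & 0,\ \sigma\ne\sigma' & 1 & 2 & 3 & 4\\ \hline
 F(d,\sigma,\sigma') & \{2,3\} & \{1,2,3\} & \{2\} & \{2,3\} & \Box & \{1,3\}
\end{array}
\]

We encode a word $x=x_0\cdots x_{n-1}$ over $\Delta$ by two words $\varphi(x)$ and $\psi(x)$ of length $5mn$, whose positions are numbered from $0$. For a position $p$ let $x\langle p\rangle=x_{\lfloor p/(5m)\rfloor}$. Fix a map $\chi:\Z\to\Delta\times\{0,\ldots,4\}$ which has period $15$ and takes all $15$ values. The position $p$ is \emph{active} for $x$ if
\[
 \chi(p)=(x\langle p\rangle,\ \lfloor p/m\rfloor\bmod5).
\]
The word $\varphi(x)$ has the letter $\{1,2,3\}$ at the active positions and $\Box$ elsewhere. At a position $q$ with $\chi(q)=(\sigma,i)$, the word $\psi(x)$ has the letter $F(i-\lfloor q/m\rfloor,\sigma,x\langle q\rangle)$. As $15$ divides $m$, both $\varphi$ and $\psi$ are morphisms. Moreover, every block of positions $15j,\ldots,15j+14$ contains an active one, and hence so do any $29$ consecutive positions.

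Let $A=\{(\varphi(x),\psi(y))\mid (x,y)\in P\}$. Put
\[
 s(x,y)=(\varphi(x),\ \psi(y)\Box^{7m})\qquad\text{and}\qquad t_w=s(f_w).
\]
Then $A^*t_w$ is the image of $P^*f_w$ under $s$, and $A^+t_w$ is the image of $P^+f_w$. A pair in $P^*f_w$ with equal components lies in $P^+f_w$, since it differs from $f_w$. By Lemma~\ref{lem:pairs} it therefore suffices to prove the following for $(x,y)\in P^*f_w$: the pair $s(x,y)$ covers no pair in $B^*$ if $x=y$, and it covers a pair in $b_0B^*$ if $x\ne y$.

We read a product over $B$ as a sequence of \emph{moves} of two pointers $p$ and $q$, which are the lengths of the components produced so far. The moves $b_1,b_2,b_3$ are called \emph{jumps}. The \emph{lead} $d=(p-q)/m$ is an integer, and $b_0,b_1,b_2,b_3$ change it by $0,+5,-4,-1$, respectively. At all times $\chi(p)=\chi(q)$ and $\lfloor p/m\rfloor-\lfloor q/m\rfloor=d$. Consequently, the product is covered by $s(x,y)$ if and only if it leads from $(0,0)$ to $(5m\abs x,\,5m\abs y+7m)$ and every jump $b_j$ starts at a point where
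\begin{equation}\label{eq:jump}
 p<5m\abs x,\qquad q<5m\abs y,\qquad p\text{ is active for }x,\qquad
 j\in F(d,x\langle p\rangle,y\langle q\rangle).
\end{equation}
In particular, the final lead has to be $5\delta-7$, where $\delta=\abs x-\abs y$.

\medskip

Let $x=y$, so that the final lead has to be $-7$. There must be a jump. The first one starts at $p=q$ and thus is not $b_1$. If it is $b_3$, the table permits only a sequence of jumps $b_1$ afterwards, possibly followed by one last $b_3$. Then the final lead is at least $-2$. If the first jump is $b_2$, the lead stays congruent to $1$, $2$, or $3$ modulo $5$. Hence $b_1$ is never used, and the second jump, if there is one, is $b_2$. Then the final lead is $-4$ or at most $-8$. So no product is covered.

\medskip

Now let $x\neq y$. For the moment we extend $x$ and $y$ by infinitely many letters $\$$, so that all positions are defined; $\abs x$ and $\abs y$ still denote the original lengths. To \emph{execute} a list of jumps means to precede each of them by the least positive number of moves $b_0$ which makes $p$ active. This takes at most $30$ moves per jump, including the jump itself. After $n$ moves, of which $n_j$ are equal to $b_j$, we have
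\[
 p=n+5mn_1\qquad\text{and}\qquad q=n+4mn_2+mn_3 .
\]
In each of three cases we give a list which obeys the table and produces the lead $5\delta-7$. We verify that $q<5m\abs y$ before its last jump and that $p\le5m\abs x$ after it. Then all jumps satisfy \eqref{eq:jump}, and further moves $b_0$ complete a covered product in $b_0B^*$.
\begin{enumerate}
\item If $\delta>0$, execute $b_3b_1^{\delta-1}b_3$. These are $\delta+1\le\abs x\le K\abs y$ jumps, so $n\le m\abs y$. At the end, $p\le m\abs y+5m(\delta-1)<5m\abs x$ and $q\le m\abs y+2m<5m\abs y$.

\item If $\delta<0$, execute $b_2b_2(b_3b_2)^{\abs\delta-1}b_2$. These are $2\abs\delta+1\le2\abs y\le2K\abs x$ jumps, so $p=n\le m\abs x$. Before the last jump the lead is $-5\abs\delta-3$, whence $q\le m\abs x+5m\abs\delta+3m<5m\abs y$.

\item If $\delta=0$, choose $i$ with $x_i\ne y_i$. As both words end with $\$^3$, we have $i+3<\abs x$. Make $5mi$ moves $b_0$ and then execute $b_1b_2b_2b_2$. The first jump starts at $p=q\le5mi+29$, where it is permitted because $x_i\ne y_i$. At the end $n\le5mi+120\le 5mi+m$, so both pointers are at most $5mi+13m<5m\abs x$. \qedhere
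\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Take $A$, $B$, and $t_w$ from Lemma~\ref{lem:cover}. We represent pairs by binary words in such a way that multiplication becomes insertion.

The \emph{level} of a cut of a binary word, or of an occurrence of $1$ in it, is the number of letters $0$ to its left. For $X\in\Gamma$ we define two \emph{cells}, each of which contains exactly $20$ letters $0$. The \emph{left cell} $\lambda(X)$ has one letter $1$ at each level in $\{j+1\mid j\in X\}\cup\{5\}$. The \emph{right cell} $\rho(X)$ has one letter $1$ at each level in $\{j+1\mid j\in X\}\cup\{11\}$. There are no other letters. Every cell begins and ends with $00$ and does not contain $11$. For words let
\[
 \lambda(X_1\cdots X_n)=\lambda(X_1)\cdots\lambda(X_n),\qquad
 \rho(X_1\cdots X_n)=\rho(X_n)\cdots\rho(X_1),
\]
and for a pair $s=(x,y)$ let
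\[
 W(s)=\lambda(x)\,\rho(y),\qquad \Wb(s)=\lambda(x)\,11\,\rho(y).
\]
The cut between $\lambda(x)$ and $\rho(y)$ is the \emph{centre} of $W(s)$. Inserting $W(s')$ there yields $W(ss')$. If $s$ covers $s'$, then $W(s)$ arises from $W(s')$ by inserting letters $1$.

For $b\in B$ we define two conjugates $\Wm(b)$ and $\Wp(b)$ of $W(b)$ by
\begin{equation}\label{eq:shift}
 \Wm(b)\,0=0\,W(b)\qquad\text{and}\qquad 0\,\Wp(b)=W(b)\,0 .
\end{equation}
The objects claimed in the theorem are
\[
 I=\{1\}\cup\{\Wb(a)\mid a\in A\}\cup\{\Wm(b)\mid b\in B\}\cup\{\Wp(b_0)\}
 \qquad\text{and}\qquad v_w=W(t_w).
\]
We have $\abs I\le 1+(k+3)+4+1=k+9$. The only factors $11$ in words of $I$ are those displayed in the definition of $\Wb$.

The first lemma deals with all derivations, intended or not. For the induction to work we prove it for the whole set $A^*t_w$ instead of $t_w$ alone.

\begin{lemma}\label{lem:complete}
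Suppose that every pair in $A^*t_w$ covers a pair in $b_0B^*$. Then $U(0,I)$ is closed under inserting $W(s)$ for every $s\in A^*t_w$.
\end{lemma}

\begin{proof}
First consider a cut which is adjacent to a letter $0$. By \eqref{eq:shift}, inserting $W(b_0)$ at this cut has the same effect as inserting $\Wm(b_0)$ or $\Wp(b_0)$ on the other side of the letter. The centre of $W(b)$ is preceded by $0$ for every $b\in b_0B^*$. So we can go on with the words $\Wm(b_j)$ and produce $W(b)$ at the given cut for any $b\in b_0B^*$. Choosing $b$ such that $s$ covers $b$ and inserting letters $1$, we produce $W(s)$. This proves the claim for cuts adjacent to $0$.

Now we prove the claim for all $s\in A^*t_w$ and all cuts of a word $z\in U(0,I)$, by induction on the length of a derivation of $z$. Both cuts of the axiom are adjacent to $0$. Let $z=z_1uz_2$, where $u\in I$ and $z_1z_2$ has a shorter derivation.

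If the cut is not strictly inside $u$, we exchange the two insertions. By induction, inserting $W(s)$ at the corresponding cut of $z_1z_2$ gives a word of $U(0,I)$, and into this word we insert $u$.

It remains to consider a cut strictly inside $u$ which is not adjacent to $0$. Then $u=\Wb(a)$ for some $a=(x,y)\in A$, and the cut divides the factor $11$. We have to derive
\[
 z_1\,\lambda(x)\,1\,W(s)\,1\,\rho(y)\,z_2 .
\]
This word arises from $z_1W(as)z_2$ by inserting two letters $1$. Since $as\in A^*t_w$, the latter word belongs to $U(0,I)$ by induction.
\end{proof}

For the other direction we use words whose derivations are forced. Let $s=a_1\cdots a_nt_w$ with $n\ge1$ and $a_i=(x_i,y_i)\in A$, and define
\[
 Z=0\;\lambda(x_1)\,1\,\lambda(x_2)\,1\cdots\lambda(x_n)\,1\;v_w\;1\,\rho(y_n)\cdots1\,\rho(y_2)\,1\,\rho(y_1).
\]
This is the word $0W(s)$ with single letters $1$ placed between some of its cells.

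\begin{lemma}\label{lem:sound}
If $Z\in U(0,I)$, then $s$ covers a pair in $B^*$.
\end{lemma}

\begin{proof}
Let the \emph{colour} of a cut, or of an occurrence of $1$, be its level minus one, taken modulo $20$. The word $Z$ has three properties.
\begin{enumerate}
\item[(Z1)] Every letter $1$ has a colour in $H=\{0,2,3,4,5,11\}$.
\item[(Z2)] Every $1$ of colour $5$ precedes every $1$ of colour $11$.
\item[(Z3)] There is no factor $11$.
\end{enumerate}
Take a derivation of $Z$ and erase from it all letters which entered as the one-letter word $1$. What remains is a derivation, using $I\setminus\{1\}$, of a word $Z'$ from which $Z$ arises by inserting letters $1$. Clearly $Z'$ satisfies (Z3). The number of letters $0$ in every word of $I$ is divisible by $20$, so a letter $1$ never changes its colour. Hence all words in the derivation of $Z'$ satisfy (Z1) and (Z2).

All our pairs are proper. Therefore each word of $I\setminus\{1\}$ contains the letter $1$ which has level $5$ in some left cell, and the letter $1$ which has level $11$ in some right cell. After the insertion their colours are $c$ and $c+6$ for some $c$. The only residue $c$ with $c,c+6\in H$ is $5$. It follows that
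\begin{equation}\label{eq:colours}
 \Wb(a),\ \Wm(b),\ \Wp(b_0)\ \text{ are inserted only at cuts of colour }\ 0,\ -1,\ +1,\ \text{ respectively.}
\end{equation}
By (Z1) a cut of colour $\pm1$ is not adjacent to a letter $1$. So only a word $\Wb(a)$ can be inserted into a factor $11$. If such words were used at all, the factor $11$ of the last one would survive in $Z'$, contrary to (Z3). Thus the derivation of $Z'$ uses only the words $\Wm(b)$ and $\Wp(b_0)$.

We show by induction that every word in this derivation is of the form $0W(r)$ with $r\in B^*$. The axiom has this form, and its cuts have the colours $-1$ and $0$. By \eqref{eq:colours} the first step yields $\Wm(b)0=0W(b)$ for some $b\in B$.

Now consider a step from $0W(r)$ with $r\in B^+$, and let $\mu$ be the level of the centre in this word. The centre has colour $0$. The last $1$ of colour $5$ has level $\mu-15$, and the first $1$ of colour $11$ has level $\mu+11$. The inserted word brings letters of both colours, so by (Z2) it is inserted between these two letters. By \eqref{eq:colours}, either $\Wm(b)$ is inserted at level $\mu-1$, or $\Wp(b)$ with $b=b_0$ is inserted at level $\mu+1$. The centre has $00$ on both sides, so the cut is one letter to the left or to the right of it, respectively. By \eqref{eq:shift} the result is $0W(rb)$ in both cases.

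Hence $Z$ arises from a word $0W(r)$ with $r\in B^*$ by inserting letters $1$. This does not change any level, so $W(r)$ and $W(s)$ have equally many cells. The letters of colours $5$ and $11$ show that left cells correspond to left cells and right cells to right cells. The letters of colours $2$, $3$, and $4$ show that $s$ covers $r$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. If $w\notin D(S,w_0)$, then $U(0,I)$ is closed under inserting $v_w$ by Lemmas~\ref{lem:cover} and~\ref{lem:complete}. This is statement~1.

If $w\in D(S,w_0)$, Lemma~\ref{lem:cover} provides a pair $s=a_1\cdots a_nt_w$ with $n\ge 1$ which covers no pair in $B^*$. By Lemma~\ref{lem:sound} the corresponding word $Z$ is not in $U(0,I)$. Write $Z=xv_w1y$, where $v_w$ is the occurrence displayed in the definition of $Z$. The word $x1y$ is obtained from $0\Wb(a_1)$ by inserting each of $\Wb(a_2),\ldots,\Wb(a_n)$ into the factor $11$ of its predecessor. Hence $x1y\in U(0,I)$, which is statement~2. \qed

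\section{The Equivalence of DOS Systems}\label{sec:dos}

We come to our main result.

\begin{theorem}\label{thm:dos}
There are a non-erasing DOS system $G$ over at most $13$ letters and a letter $c_0$ for which the following problem is undecidable: given a non-erasing DOS system $G'$ which differs from $G$ only in the image of $c_0$, is $L(G')=L(G)$?

The equivalence problem and the inclusion problem for DOS systems are $\Pi^0_1$-complete, even for non-erasing systems.
\end{theorem}

\begin{proof}
Let $S$ have $k$ rules, let $w_0$ be a word, and take $I=\{u_1,\ldots,u_n\}$ and $v_w$ from Theorem~\ref{thm:main}. The alphabet $\Sigma=\{c_0,c_1,\ldots,c_n\}$ has at most $k+10$ letters. Let $N=c_1\cdots c_n$ and define an injective morphism $\kappa:\{0,1\}^*\to\Sigma^*$ by
\[
 \kappa(0)=N,\qquad \kappa(1)=c_0N .
\]
We represent a binary word $z$ by $N\kappa(z)$. This word contains one block $N$ for each cut of $z$, and the letters of the block will offer the $n$ possible insertions at that cut.

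Let $h(c_0)=c_0$. For $1\le i\le n$ the word $N\kappa(u_i)$ begins and ends with $N$ and has length at least $2n$. Hence the equation
\[
 c_1\cdots c_{i-1}\;h(c_i)\;c_{i+1}\cdots c_n=N\kappa(u_i)
\]
defines a non-empty word $h(c_i)$. Let $G=(\Sigma,h,N\kappa(0))$. For $i\geq 1$ every occurrence of $c_i$ in $N\kappa(z)$ lies in one of the blocks $N$. Rewriting it yields $N\kappa(z')$, where $z'$ arises from $z$ by inserting $u_i$ at the corresponding cut. Conversely, every such insertion is realized by one step. Therefore
\[
 L(G)=N\kappa(U(0,I)).
\]

Let $G_w$ be obtained from $G$ by changing the image of $c_0$ to $\kappa(v_w)c_0$. Rewriting $c_0$ now amounts to inserting $v_w$ directly in front of a letter $1$. As the discarded production $c_0\to c_0$ had no effect, we have
\[
 L(G)\sse L(G_w)\sse N\kappa(U(0,I\cup\{v_w\})).
\]
If $w\notin D(S,w_0)$, the three languages coincide by statement~1 of Theorem~\ref{thm:main}. If $w\in D(S,w_0)$, statement~2 gives a word $N\kappa(xv_w1y)$ in $L(G_w)\setminus L(G)$. Thus
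\[
 L(G_w)=L(G)\iff L(G_w)\sse L(G)\iff w\notin D(S,w_0).
\]
The first claim follows from (F1) and the second from (F2).
\end{proof}

Since membership in a DOS language is decidable, we also obtain the following.

\begin{corollary}
No computable function of two inequivalent DOS systems bounds the length of a shortest word which is generated by exactly one of them. This holds already for non-erasing systems over $13$ letters.
\end{corollary}

\section{Polynomially Bounded DOS Systems}\label{sec:poly}

In the system $G$ above, each word $h(c_i)$ with $i\ge1$ contains $c_i$ at least twice, so $G$ grows exponentially. Such growth cannot be avoided altogether.

\begin{theorem}\label{thm:poly}
It is decidable whether two polynomially bounded DOS systems, possibly erasing, generate the same language.
\end{theorem}

A language is \emph{bounded} if it is contained in $u_1^*\cdots u_l^*$ for some words $u_1,\ldots,u_l$. We use a theorem of Ginsburg and Spanier \cite{GS}: inclusion between two context-free languages is decidable if one of them is bounded.

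\begin{proof}
Let $G=(\Sigma,h,w)$ and $G'=(\Sigma,g,w')$; adding unused letters, we may assume that the alphabets agree. Call a language $L$ \emph{$g$-closed} if $xay\in L$ with $a\in\Sigma$ implies $xg(a)y\in L$. The language $L(G')$ is the least $g$-closed language containing $w'$. Hence $L(G)=L(G')$ if and only if $L(G)$ is $g$-closed and contains $w'$, and $L(G')$ is $h$-closed and contains $w$. By symmetry it suffices to decide whether $L(G)$ is $g$-closed.

Consider the directed multigraph whose vertices are the letters and an additional root. For each factorization $h(a)=xby$ with $b\in\Sigma$ there is an edge from $a$ to $b$ with label $(x,y)$. For each factorization $w=xby$ there is such an edge from the root to $b$. To a path from the root to a letter $a$ with labels $(x_0,y_0),\ldots,(x_n,y_n)$ we assign the word
\[
 x_0\cdots x_n\;g(a)\;y_n\cdots y_0 .
\]
The set $T$ of all these words is effectively linear context-free.

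We claim that $L(G)$ is $g$-closed if and only if $T\sse L(G)$. The condition is necessary because $x_0\cdots x_n\,a\,y_n\cdots y_0\in L(G)$. Conversely, let $T\sse L(G)$ and $xay\in L(G)$. In a derivation of $xay$, the ancestors of the displayed letter $a$ form a path from the root whose labels satisfy $x_0\cdots x_n\Rightarrow^*x$ and $y_n\cdots y_0\Rightarrow^*y$ in $G$. So $xg(a)y$ is derived in $G$ from a word of $T$, and it belongs to $L(G)$.

The number of paths with $n+1$ edges which start at the root is $\abs{h^n(w)}$. As this number is polynomially bounded, no reachable vertex lies on two different simple cycles. The set of paths from the root is therefore a finite union of sets $\pi_0\gamma_1^*\pi_1\cdots\gamma_j^*\pi_j$ with fixed paths $\pi_i$ and fixed cycles $\gamma_i$. Each of these sets contributes a bounded subset of $T$. Hence $T$ is bounded, and we can decide whether $T\sse L(G)$.
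\end{proof}

\section{Final Remarks and Open Problems}

Allowing only one production per letter makes equivalence decidable for parallel rewriting, and we have shown that it does not do so for sequential rewriting. Undecidability is present already for the unrestricted insertion of binary words into a single letter. Corollary~\ref{cor:unitary} therefore applies to every formalism which includes this operation. Examples are insertion systems with empty contexts and internal contextual grammars without choice, where inserting $v$ is the same as adjoining the context $(v,\eps)$.

We have no reason to believe that $13$ letters are necessary. The bound is $k+10$, where $k$ is the number of rules in (F1), so any improvement of that result carries over. The following questions are left open.
\begin{enumerate}
\item Is equivalence decidable for DOS systems over two letters, or for systems in which all images have length at most two?
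\item Is it decidable if only one of the two systems is polynomially bounded?
\item Our reduction depends on words having several different derivations. Is equivalence decidable for the unambiguous DOS systems of \cite{EHR-ambiguity}?
\end{enumerate}

\end{document}
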